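\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\CP{\mathbb{CP}}
\newcommand\RP{\mathbb{RP}}
\newcommand\Cc{\mathcal{C}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\conv}{conv}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title[Small triangulations of hypersurfaces and Grassmannians]{Subexponential triangulations of projective hypersurfaces and of the Grassmannian of planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Govc, Marzantowicz and Pave\v{s}i\'c raised the problem of determining how large a triangulation of a Grassmannian must be. We show that the Grassmannian of $2$-planes in $\R^n$ can be triangulated with $\exp O(\sqrt{n\log n})$ vertices. The same holds for its oriented double cover, the complex quadric, and more generally for the smooth hypersurfaces of any fixed degree $d\geq 2$ in $\CP^{n-1}$, although for $d\geq 3$ their middle Betti numbers grow exponentially with $n$. The proof replaces the hypersurface by a tropical model and cuts the latter into few convex pieces. A general criterion then turns the pieces into the vertices of a triangulation.
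\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A \emph{triangulation} of a closed manifold is a simplicial complex homeomorphic to it. The least number of vertices in a triangulation is known for few manifolds. For most of the classical families, even its order of growth with the dimension is unknown.

Let $\Gr_k(\R^n)$ denote the Grassmannian of $k$-planes in $\R^n$. The question of the size of its triangulations was taken up by Govc, Marzantowicz and Pave\v{s}i\'c~\cite{GMP}, who obtained lower bounds. For $k=2$, they show that the number of vertices is at least quadratic in $n$, and that for even $n$ the number of facets is at least exponential. In the other direction, Abawonse~\cite{Aba} showed that $\Gr_2(\R^n)$ is triangulated by the order complex of the poset of oriented matroids of rank $2$. This complex has more than $(n-1)!$ vertices. For $k=1$ much more is known: Adiprasito, Avvakumov and Karasev~\cite{AAK} triangulated $\RP^{n-1}$ with $\exp O(\sqrt n\log n)$ vertices. Their triangulation is the antipodal quotient of the boundary of a convex polytope, a description which is not available for $k=2$.

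We show in Theorem~\ref{thm:grass} that $\Gr_2(\R^n)$ has a triangulation with
\[
\exp O\bigl(\sqrt{n\log n}\bigr)
\]
vertices. The Grassmannian of oriented planes is the smooth quadric in $\CP^{n-1}$, and the degree turns out to play little role. We show in Theorem~\ref{thm:main} that every smooth hypersurface of degree $d\geq 2$ in $\CP^{n-1}$ has a triangulation with
\[
\exp O\Bigl(\sqrt{n\,\log d\,\log (nd)}\Bigr)
\]
vertices, where the implied constant is absolute. To our knowledge, no subexponential bound was known for any of these manifolds. We do not settle the problem for $k\geq 3$, and we prove no matching lower bound; see Remark~\ref{rmk:open}.

The argument has three ingredients.
\begin{enumerate}[(i)]
\item If a manifold is partitioned into $N$ pieces, suitably ordered, and certain iterated intersections of the pieces are balls, then it has a triangulation with $N$ vertices. The pieces need not meet face to face, nor be in general position.
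\item A smooth hypersurface is homeomorphic to a subset of $\CP^{n-1}$ which is defined by a condition on the arguments of the largest coordinates only.
\item This subset has a partition as in (i), in which each piece restricts the arguments of only about $\sqrt n$ coordinates, away from its boundary.
\end{enumerate}
The proof of (i) rests on Cohen's study of simplicial maps~\cite{Coh} and on the theory of cell-like maps. The subset in (ii) is a \emph{phase tropical hypersurface}. These objects come from work of Mikhalkin~\cite{Mik} and Viro~\cite{Vir}, and Kerr and Zharkov~\cite{KZ} proved that they are homeomorphic to their complex counterparts. We need a semialgebraic homeomorphism which commutes with conjugation, so we construct one directly, using John's theorem on ellipses. In (iii) we adapt the main device of~\cite{AAK}: the coordinates are split into about $\sqrt n$ groups, a few groups are examined in full, and from each of the others only some representatives are retained. The new difficulty is to make this compatible with the equation of the hypersurface.

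Section~\ref{sec:partitions} establishes the criterion in (i), and Section~\ref{sec:model} the homeomorphism in (ii). Section~\ref{sec:pieces} constructs the partition and deduces the bound for hypersurfaces. Section~\ref{sec:grass} passes from the quadric to the Grassmannian.

\section{Ordered partitions and triangulations}\label{sec:partitions}

This section is purely topological. We attach a simplicial complex to an ordered partition of a manifold, and give a condition under which the complex is homeomorphic to the manifold. We write $\cl Y$ for the closure of a set $Y$, and refer to~\cite{RS} for regular neighborhoods and other notions of PL topology.

\subsection{Background}\label{ss:background}

We rely on the following classical results.
\begin{enumerate}[(T1)]
\item A compact subanalytic set has a subanalytic triangulation in which each of finitely many given subanalytic subsets is a union of open simplices~\cite{Har}. Compact polyhedra which are subanalytically homeomorphic are PL homeomorphic~\cite{SY}.
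\item An order-preserving or order-reversing map of finite posets is a homotopy equivalence if the preimage of every principal upper set is contractible. Comparable order-preserving maps are homotopic~\cite[Section 1]{Qui}.
\item A PL surjection of compact polyhedra with contractible point inverses is a homotopy equivalence~\cite{Sma}.
\item Let $f$ be a simplicial map from a closed combinatorial $m$-manifold onto a complex $K$. Let $\sigma$ be a $j$-simplex of $K$. Its dual cone is a cone whose apex is the barycenter of $\sigma$ and whose base is a copy of the link of $\sigma$. The preimage $D_\sigma$ of the dual cone is a PL manifold of dimension $m-j$, its boundary is the preimage of the base, and it deformation retracts onto the preimage of the apex~\cite[Section 5]{Coh}.
\item Let $m\geq 5$. If the link of each $j$-simplex in a finite complex has the homology of $S^{m-j-1}$, and the link of each vertex is simply connected, then the complex is a topological $m$-manifold~\cite{Can,Edw}.
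\item Let $m\geq 5$. If there is a continuous surjection between two closed topological $m$-manifolds whose point inverses are contractible polyhedra, then the manifolds are homeomorphic~\cite{Sie}.
\end{enumerate}

\subsection{Ordered partitions}\label{ss:ordered}

A bounded subanalytic set $Y$ is a \emph{half-open ball} if there is a subanalytic homeomorphism from $\cl Y$ onto a closed Euclidean ball under which the image of $Y$ contains the interior. A point is a half-open ball. Since the image of $Y$ is convex, $Y$ is contractible, and each point of $\cl Y$ has arbitrarily small neighborhoods which meet $Y$ in a contractible set. By radial rescaling, a subanalytic set which lies between a compact convex set and its relative interior is a half-open ball.

Let $Z$ be a compact subanalytic set. An \emph{ordered partition} of $Z$ is a partition into nonempty subanalytic \emph{pieces} $Z_u$, indexed by a finite totally ordered set $\Lambda$, such that
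\begin{equation}\label{e:ordered}
\cl Z_u\subseteq \bigcup_{v\leq u} Z_v
\end{equation}
for all $u$. Given a nonempty subset $\sigma=\{u_0<\dots<u_j\}$ of $\Lambda$, we write $\sigma':=\sigma\setminus\{u_0\}$. Define sets $Y_\sigma$ recursively by
\begin{equation}\label{e:Y}
Y_\emptyset:=Z,\qquad Y_\sigma:=Z_{u_0}\cap\cl Y_{\sigma'}.
\end{equation}
Thus $Y_{\{u\}}=Z_u$, and $Y_\sigma\subseteq \cl Z_u$ for all $u\in\sigma$. We say that the partition is \emph{good} if for every nonempty $\sigma$ the set $Y_\sigma$ is either empty or a half-open ball.

\begin{ex}
Cut a circle into a closed arc $Z_1$ and an open arc $Z_2$. Then $Y_{\{1,2\}}$ consists of two points, so the partition is not good. Cut it instead into a closed arc, a half-open arc and an open arc, in this order. This partition is good, and the sets $\sigma$ with $Y_\sigma\neq\emptyset$ form the boundary of a triangle.
\end{ex}

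\begin{prp}\label{prp:criterion}
Suppose that $Z$ is subanalytically homeomorphic to a closed real analytic manifold of dimension $m\geq 5$. For any good ordered partition of $Z$,
\[
K:=\{\sigma\subseteq\Lambda \mid Y_\sigma\neq\emptyset\}
\]
is a simplicial complex homeomorphic to $Z$.
\end{prp}

\begin{proof}
Choose finitely many closed coordinate balls whose interiors cover $Z$, and a triangulation $L$ of $Z$ compatible with these balls and with the pieces. By (T1), $L$ is a combinatorial manifold and each $\cl Z_u$ is a PL ball. Each $Y_\sigma$ is a union of open simplices. Give the \emph{color} $u$ to the open simplices contained in $Z_u$. By~\eqref{e:ordered}, the color of a face of a simplex is at most the color of the simplex.

The simplices of the barycentric subdivision $L'$ are the chains of open simplices of $L$. Coloring defines a simplicial map $f$ from $L'$ to the full simplex on $\Lambda$. By induction on~\eqref{e:Y}, an open simplex lies in $Y_\sigma$ if and only if it is the least element of a chain with color set $\sigma$. Hence the image of $f$ is $K$, which is therefore a simplicial complex.

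\smallskip
\emph{Step 1: the point inverses of $f$ are contractible.}
Let $U$ be either $Z$ or the open star $\st C$ of an open simplex $C$ of $L$. Let $\Cc_\sigma(U)$ be the set of chains in $U$ with color set exactly $\sigma$, ordered by inclusion. The preimage of an interior point of $\sigma$ is a complex of products of simplices with face poset $\Cc_\sigma(Z)$. It thus suffices to show that $\Cc_\sigma(U)$ is contractible whenever $U\cap Y_\sigma\neq\emptyset$.

First, $U\cap Y_\sigma$ is contractible. This is clear for $U=Z$. If $U=\st C$, pick $x\in C$ and note that $x\in\cl Y_\sigma$. Let $U_\epsilon$ be the image of $U$ under the homothety of center $x$ and ratio $\epsilon<1$. Such homotheties send each open simplex of $U$ into itself, so the inclusion of $U_\epsilon\cap Y_\sigma$ in $U\cap Y_\sigma$ is a homotopy equivalence. For small $\epsilon$ it factors through a contractible set, because $Y_\sigma$ is a half-open ball.

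A union of open simplices deformation retracts onto the subcomplex of $L'$ spanned by their barycenters. Hence the poset $P$ of open simplices in $U\cap Y_\sigma$ is contractible. If $\sigma$ is a singleton, $\Cc_\sigma(U)$ is the poset of chains of $P$ and we are done. Otherwise, consider the order-reversing map
\[
\min:\Cc_\sigma(U)\to P.
\]
Fix $C\in P$. For a chain $c$ with $\min c\geq C$, let $c'$ be the part of $c$ with colors in $\sigma'$. The inclusions
\[
c\subseteq c\cup\{C\}\supseteq c'\cup\{C\}
\]
show that the poset of such chains $c$ is homotopy equivalent to $\Cc_{\sigma'}(\st C)$. Since $C\subseteq\cl Y_{\sigma'}$, the star of $C$ meets $Y_{\sigma'}$, and this poset is contractible by induction on the size of $\sigma$. By (T2), so is $\Cc_\sigma(U)$.

\smallskip
\emph{Step 2: the links in $K$ have the homology of spheres.}
Let $\sigma$ be a $j$-simplex of $K$. By (T4) and Step 1, $D_\sigma$ is a compact contractible manifold of dimension $m-j$. By Lefschetz duality, $\partial D_\sigma$ has the homology of $S^{m-j-1}$. By (T3), $\partial D_\sigma$ is homotopy equivalent to the link of $\sigma$.

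\smallskip
\emph{Step 3: the links of the vertices are simply connected.}
Let $u\in\Lambda$. The manifold $D_{\{u\}}$ is a regular neighborhood in $Z$ of $A:=f^{-1}(u)$. Consider the PL ball $B:=\cl Z_u$. The set $F:=B\setminus Z_u$ is a subcomplex by~\eqref{e:ordered}, and it lies in $\partial B$. In the barycentric subdivision of $B$, the subcomplexes $A$ and $F$ are full and have complementary vertex sets. Therefore the derived neighborhood $B_0$ of $A$ in $B$ is the closure of the complement of a regular neighborhood of $F$. Up to isotopy, the latter is the product of a regular neighborhood of $F$ in $\partial B$ with an interval, inside a collar of $\partial B$. It follows that $B_0$ is a PL ball. Since $B_0$ collapses to $A$, a regular neighborhood of $B_0$ in $Z$ is also one of $A$, and it is a ball. Hence $\partial D_{\{u\}}$ is a sphere of dimension $m-1$. By Step 2, the link of $u$ is simply connected.

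\smallskip
By (T5), $K$ is a topological manifold. By (T6) applied to $f$, it is homeomorphic to $Z$.
\end{proof}

\section{Fermat hypersurfaces and their tropical models}\label{sec:model}

We now introduce the space to which Proposition~\ref{prp:criterion} will be applied. In the rest of the paper $n\geq 5$ and $d\geq 2$ are integers, and $[n]=\{1,\dots,n\}$.

\subsection{The two models}\label{ss:models}

The smooth hypersurfaces of degree $d$ in $\CP^{n-1}$ form a connected smooth family. Hence they are all diffeomorphic to the \emph{Fermat hypersurface}
\[
X:=\{[z]\in\CP^{n-1}\mid z_1^d+\dots+z_n^d=0\},
\]
a manifold of real dimension $2n-4\geq 6$.

An index $e\in[n]$ is \emph{dominant} at $z\in\C^n\setminus\{0\}$ if $\abs{z_e}\geq\abs{z_i}$ for all $i$. Let $D(z)$ be the set of dominant indices. The \emph{tropical model} of $X$ is the compact semialgebraic set
\[
Z:=\bigl\{[z]\in\CP^{n-1}\bigm| 0\in\conv\{z_e^d\mid e\in D(z)\}\bigr\}.
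\]
Both $X$ and $Z$ are stable under complex conjugation.

\subsection{Two normalizations of a planar configuration}\label{ss:john}

Identify $\C$ with the Euclidean plane. Up to a positive factor, each positive definite symmetric operator on the plane is
\[
L_\xi(v):=v+\xi\bar v
\]
for a unique $\xi\in\C$ with $\abs{\xi}<1$. We have $L_{-\xi}L_\xi=(1-\abs{\xi}^2)\,\mathrm{id}$. The rank one operator $v\otimes v$ sends $x$ to $(\abs{v}^2x+v^2\bar x)/2$. Consequently, for real numbers $\lambda_e$,
\begin{equation}\label{e:scalar}
\sum_e\lambda_e\, v_e\otimes v_e \text{ is a scalar operator}\iff \sum_e\lambda_e v_e^2=0.
\end{equation}

Let $v_1,\dots,v_n$ be vectors which span the plane. The operator $T=\sum_e v_e\otimes v_e$ is positive definite, and $L_\xi TL_\xi$ is scalar if and only if $L_\xi$ is proportional to $T^{-1/2}$. By~\eqref{e:scalar}, there is a unique $\xi$ such that
\begin{equation}\label{e:first}
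\sum_e (L_\xi v_e)^2=0.
\end{equation}

The second normalization comes from John's theorem~\cite{Joh}. Among the ellipses centered at the origin which enclose the $v_e$, exactly one has least area. It is a disc if and only if some convex combination of the operators $v_e\otimes v_e$, taken over the longest vectors $v_e$, is scalar. This ellipse depends continuously on the vectors and transforms covariantly under linear isomorphisms, and exactly one $L_\xi$ turns it into a disc. By~\eqref{e:scalar}, there is a unique $\xi$ such that
\begin{equation}\label{e:second}
0\in\conv\{(L_\xi v_e)^2 \mid \abs{L_\xi v_e}\text{ is maximal}\}.
\end{equation}

In both cases $\xi$ is a continuous semialgebraic function of the vectors, and it does not change if some $v_e$ is replaced by $-v_e$.

\begin{prp}\label{prp:homeo}
There is a semialgebraic homeomorphism $X\to Z$ which commutes with complex conjugation.
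\end{prp}

\begin{proof}
For $\abs{\xi}<1$, define $g_\xi:\C\to\C$ by $g_\xi(0)=0$ and
\[
g_\xi(x):=x\Bigl(1+\xi\,\frac{\bar x^d}{\abs{x}^d}\Bigr)^{2/d},
\]
using the principal branch on the right half-plane. This is continuous and semialgebraic in $(\xi,x)$, and positively homogeneous in $x$. If $v^2=x^d$, then $\bar x^d/\abs{x}^d=\bar v/v$, so that
\begin{equation}\label{e:lift}
g_\xi(x)^d=(L_\xi v)^2.
\end{equation}
It follows that
\begin{equation}\label{e:inverse}
g_{-\xi}\bigl(g_\xi(x)\bigr)=(1-\abs{\xi}^2)^{2/d}\,x,
\end{equation}
since the two sides have the same $d$-th power, are continuous in $\xi$, and agree at $\xi=0$. In addition, for $\abs{\lambda}=1$,
\begin{equation}\label{e:equivariant}
g_{\lambda^d\xi}(\lambda x)=\lambda\, g_\xi(x)\qquad\text{and}\qquad g_{\bar\xi}(\bar x)=\overline{g_\xi(x)}.
\end{equation}

Let $g_\xi$ act on $\C^n$ coordinatewise. If $[z]$ lies in $X$ or in $Z$, the nonzero numbers $z_e^d$ do not all have the same argument, so their square roots $v_e$ span the plane. By~\eqref{e:first}, \eqref{e:second} and~\eqref{e:lift}, there is a unique $\xi=\alpha(z)$ with $[g_\xi z]\in X$, and a unique $\xi=\beta(z)$ with $[g_\xi z]\in Z$. By~\eqref{e:equivariant} and uniqueness, the maps
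\[
X\to Z,\quad [z]\mapsto[g_{\beta(z)}z]\qquad\text{and}\qquad Z\to X,\quad [z]\mapsto[g_{\alpha(z)}z]
\]
are well defined and commute with conjugation. They are continuous and semialgebraic. By~\eqref{e:inverse} and uniqueness, they are inverse to each other.
\end{proof}

\section{A partition with few pieces}\label{sec:pieces}

We attach a label to each point of the tropical model $Z$. We show that the points with a given label form the pieces of a good ordered partition, and then count the labels.

\subsection{Labels}\label{ss:labels}

Represent the points of $\CP^{n-1}$ by vectors with $\max_e\abs{z_e}=1$, and write
\[
z_e=r_e\exp(2\pi i\,\theta_e),\qquad r_e\in[0,1],\quad\theta_e\in\R/\Z.
\]
The moduli $r_e$ are well defined, and so are the differences of the angles of nonzero coordinates. The index $e$ is dominant when $r_e=1$.

Split $[n]$ into $k$ \emph{groups}, each of size at most $s$. Let
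\[
q:=40d.
\]
We subdivide the circle $\R/\Z$ in two ways. The \emph{windows} are the twelve closed arcs $[\frac{j}{12},\frac{j+1}{12}]$. The \emph{cells} are the $q$ points $\frac jq$ and the $q$ open arcs between them.

The \emph{label} of a point $[z]\in Z$, with dominant set $D$, consists of the following data.

\begin{enumerate}[(L1)]
\item The \emph{anchor} $a:=\min D$. For $z_e\neq0$ we put
\[
t_e:=d(\theta_e-\theta_a)\in\R/\Z.
\]
Since $[z]\in Z$, the points $t_e$ with $e\in D$ do not lie in an open half-circle.

\item For each group $I$ and window $J$, the least $e\in D\cap I$ with $t_e\in J$. This is the \emph{leader} of $(I,J)$. If there is no such $e$, we record $n+1$ instead. A window $J$ is \emph{occupied} if $(I,J)$ has a leader for some $I$.

\item Two indices $b,b'\in D$, chosen as follows. Suppose first that both windows containing $\frac12$ are occupied. Then $b$ and $b'$ are the least leaders for $[\frac5{12},\frac12]$ and for $[\frac12,\frac7{12}]$; they may coincide. Otherwise we say that the label is \emph{gapped}. In this case we represent each $t_e$ with $e\in D$ by a number in $(-\frac12,\frac12)$. These numbers cannot all differ by less than $\frac12$. We let $\{b,b'\}$ be the lexicographically first two-element subset of $D$ with $\abs{t_b-t_{b'}}\geq\frac12$, named so that $t_b>t_{b'}$. In either case, $a$, $b$ and $b'$ are the \emph{witnesses}.

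\item The set $\{e\in H\mid r_e\geq\frac12\}$, where $H$ is the union of the groups which contain a witness.

\item For each $e\in S$, the cell which contains $\theta_e-\theta_a$. Here $S$ consists of the leaders and the elements of the set in (L4).
\end{enumerate}

In both cases of (L3), the points $t_a=0$, $t_b$ and $t_{b'}$ cut the circle into arcs of length at most $\frac12$. Thus
\begin{equation}\label{e:witness}
0\in\conv\{z_a^d,z_b^d,z_{b'}^d\}.
\end{equation}

Let $\Lambda$ be the set of labels which occur, and $Z_u$ the set of points with label $u$. We write $S(u)$ and $H(u)$ when the label needs to be displayed. Unwinding the definition, $Z_u$ is the set of points of $\CP^{n-1}$ which satisfy the following conditions. (Membership in $Z$ follows from them, by~\eqref{e:witness}.)
\begin{enumerate}[(a)]
\item Leaders and witnesses have $r_e=1$. Indices $e<a$ have $r_e<1$. Each $e\in H$ has $r_e\geq\frac12$ or $r_e<\frac12$, as recorded.
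\item For $e\in S$, the difference $\theta_e-\theta_a$ lies in the recorded cell.
\item The leader of $(I,J)$, if any, has $t_e\in J$. Each dominant $e\in I$ which is less than the number recorded for $(I,J)$ has $t_e\notin J$.
\item If $u$ is gapped, then $t_b-t_{b'}\geq\frac12$, and $\abs{t_e-t_{e'}}<\frac12$ for each pair of dominant indices which precedes $\{b,b'\}$.
\end{enumerate}
In particular, $Z_u$ is semialgebraic. For $e\notin S(u)$, let $\rho_e(u):=\frac12$ if $e\in H(u)$, and $\rho_e(u):=1$ otherwise. The angle of such a coordinate is restricted only where $e$ is dominant. Hence:
\begin{enumerate}[(a)]
\item[(e)] If $e\notin S(u)$, then $r_e\leq\rho_e(u)$ on $\cl Z_u$. A point of $Z_u$ remains in $Z_u$ when $z_e$ is replaced by any number of modulus less than $\rho_e(u)$.
\end{enumerate}

\begin{ex}
Let $d=2$ and $z=(1,i,0,\dots,0)$. The anchor is $1$, and $t_2=\frac12$. Both windows containing $\frac12$ are occupied, so $b=b'=2$ and $S=\{1,2\}$. The piece consists of the points $[1:i:z_3:\dots:z_n]$ in a polydisc of complex dimension $n-2$, with part of the boundary removed.
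\end{ex}

\subsection{The order on labels}\label{ss:order}

The \emph{rank} of a label is the list of five entries consisting of the anchor, the sum of the numbers recorded in (L2), the set $\{b,b'\}$, the negative of the size of the set in (L4), and the number of open arcs recorded in (L5). Ranks are compared lexicographically, and so are the sets in the third entry.

\begin{prp}\label{prp:rank}
If $u\neq v$ and $Z_u$ meets $\cl Z_v$, then $u$ has smaller rank than $v$.
\end{prp}

\begin{proof}
Let $x\in Z_u\cap\cl Z_v$. The anchor of $v$ is dominant at $x$, so the anchor of $u$ is no larger. Suppose the anchors agree. Each leader of $v$ is dominant at $x$ and lies in its window there, since windows are closed. Hence each number recorded in (L2) for $u$ is at most the corresponding number for $v$.

Suppose these numbers all agree. If the labels are not gapped, the witnesses agree. If they are gapped, the representatives of $t_b$ and $t_{b'}$ are continuous at $x$, where $b$ and $b'$ are the witnesses of $v$. So $t_b-t_{b'}\geq\frac12$ at $x$, and the pair of $u$ is either an earlier one, or the same one with the same naming.

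Suppose the witnesses agree. The set in (L4) for $u$ then contains the one for $v$. If these agree as well, each cell recorded for $u$ lies in the closure of the cell recorded for $v$. As $u\neq v$, fewer open arcs are recorded for $u$.
\end{proof}

Fix a total order on $\Lambda$ in which smaller ranks come first. By Proposition~\ref{prp:rank}, the sets $Z_u$ form an ordered partition of $Z$.

\subsection{Convexity}\label{ss:convex}

Let $a\in S\subseteq[n]$, and for each $e\in S\setminus\{a\}$ let $A_e$ be a closed arc of length $3/q$. The corresponding \emph{chart} is the set of points of $\CP^{n-1}$ such that
\[
r_a=1,\qquad r_e\geq\tfrac12\quad\text{and}\quad\theta_e-\theta_a\in A_e\qquad(e\in S\setminus\{a\}).
\]
We call $S$ the \emph{support} of the chart and $a$ its \emph{anchor}. Normalize $z_a=1$ and lift the arcs to intervals. The functions $r_e$ and $\theta_e$ for $e\in S\setminus\{a\}$, and $z_e$ for $e\notin S$, identify the chart subanalytically with a product
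\[
Q\times\prod_{e\notin S}\{\abs{z_e}\leq1\},
\]
where $Q$ is a Euclidean box. We view $Q$ as the part of the chart where $z_e=0$ for all $e\notin S$.

\begin{prp}\label{prp:convex}
Let $u$ be a label. Consider a chart which has the same anchor as $u$ and whose support contains $S(u)$. Then $Z_u\cap Q$ is convex.
\end{prp}

\begin{proof}
Take a segment in $Q$ with both ends in $Z_u$. Conditions (a) and (b) clearly hold along it. An index which is dominant at an interior point of the segment is dominant on the whole segment. Each $t_e$ moves at constant speed through a total length of at most
\[
3d/q=\tfrac{3}{40}<\tfrac1{12}.
\]
So if $t_e$ lies in a window at both ends, it stays in it, and if it avoids a window at both ends, it avoids it throughout. This gives (c). If $u$ is gapped, then by (c) no dominant index has $t_e=\frac12$ anywhere on the segment. Its representative in $(-\frac12,\frac12)$ is therefore an affine function on the segment. This gives (d).
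\end{proof}

The next result shows that each set $Y_\sigma$ fits in one chart, however many labels $\sigma$ contains. This is the purpose of (L2) and (L4), and the point where the idea of~\cite{AAK} enters.

\begin{prp}\label{prp:chart}
Let $\sigma=\{u_0<\dots<u_j\}$ be such that $Y_\sigma\neq\emptyset$. Then $Y_\sigma$ lies in a chart which has the same anchor as $u_0$ and has support $S_\sigma:=S(u_0)\cup\dots\cup S(u_j)$.
\end{prp}

\begin{proof}
Let $a_i$ be the anchor of $u_i$. Since $Y_\sigma\subseteq\cl Z_{u_i}$, on $Y_\sigma$ we have $r_{a_i}=1$, and $r_e\geq\frac12$ for all $e\in S(u_i)$.

Fix $i$ and a point $x\in Y_\sigma$. The label of $x$ is $u_0$, and $a_i$ is dominant at $x$. Hence the group of $a_i$ contains a leader $\ell$ of $u_0$. Now $\ell\in H(u_i)$ and $r_\ell=1$ at $x$, so (e) forces $\ell\in S(u_i)$. For $e\in S(u_i)$, write
\[
\theta_e-\theta_{a_0}=(\theta_e-\theta_{a_i})-(\theta_\ell-\theta_{a_i})+(\theta_\ell-\theta_{a_0}).
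\]
By (b), each of the three terms is confined, on all of $Y_\sigma$, to a closed arc of length $1/q$.
\end{proof}

\begin{prp}\label{prp:good}
The ordered partition $(Z_u)_{u\in\Lambda}$ is good.
\end{prp}

\begin{proof}
Let $\sigma=\{u_0<\dots<u_j\}$ with $Y_\sigma\neq\emptyset$. Work in the chart of Proposition~\ref{prp:chart}, with box $Q$. Put $\Pi:=Y_\sigma\cap Q$, and $\rho_e:=\min_i\rho_e(u_i)$ for $e\notin S_\sigma$. We show by induction on $j$ that $\Pi$ is convex and that
\begin{equation}\label{e:sandwich}
\Pi\times\prod_{e\notin S_\sigma}\{\abs{z_e}<\rho_e\}\ \subseteq\ Y_\sigma\ \subseteq\ \Pi\times\prod_{e\notin S_\sigma}\{\abs{z_e}\leq\rho_e\}.
\end{equation}
This places $Y_\sigma$ between a compact convex set and its relative interior, so that it is a half-open ball.

For $j=0$, the claim is Proposition~\ref{prp:convex} together with (e). Let $j>0$. By induction, in the chart of $\sigma'$ we have
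\begin{equation}\label{e:closure}
\cl Y_{\sigma'}=\cl\Pi'\times\prod_{e\notin S_{\sigma'}}\{\abs{z_e}\leq\rho'_e\},
\end{equation}
with $\Pi'$ convex. For $e\notin S_\sigma$, the only restriction that~\eqref{e:closure} imposes on $z_e$ is $r_e\leq\rho'_e$. Combining this with (e) for $u_0$, we obtain~\eqref{e:sandwich}.

Now take a segment in $Q$ with both ends in $\Pi$. It lies in $Z_{u_0}$ by Proposition~\ref{prp:convex}. All moduli are affine along it, so the bounds $r_e\leq\rho'_e$ persist. Let $a_1$ be the anchor of $u_1$. For $e\in S_{\sigma'}$, the difference $\theta_e-\theta_{a_1}$ moves at constant speed through a length of at most $6/q<\frac12$. It thus follows the shortest arc between its extreme values. Therefore the coordinates indexed by $S_{\sigma'}$ describe a straight segment in the box of $\sigma'$ as well, and this segment lies in $\cl\Pi'$. By~\eqref{e:closure}, the original segment lies in $\cl Y_{\sigma'}$, and hence in $\Pi$.
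\end{proof}

\subsection{The number of vertices}\label{ss:count}

There are at most $n^3$ choices for the witnesses, $(s+1)^{12k}$ for the leaders, and $2^{3s}$ for the set in (L4). The set $S$ has at most $12k+3s$ elements, and there are $2q$ cells. Hence
\begin{equation}\label{e:count}
\abs{\Lambda}\leq n^3\,\bigl(80d(s+1)\bigr)^{12k}\,(160d)^{3s}.
\end{equation}
Let $\lambda=\log d$ and $\mu=\log(nd)$, so that $\lambda\leq\mu\leq n\lambda$. Choose
\[
s=\bigl\lceil\sqrt{n\mu/\lambda}\,\bigr\rceil\qquad\text{and}\qquad k=\lceil n/s\rceil.
\]
Then $s\leq n$ and $k\leq2\sqrt{n\lambda/\mu}$, and~\eqref{e:count} yields
\[
\log\abs{\Lambda}=O(k\mu+s\lambda)=O\bigl(\sqrt{n\lambda\mu}\bigr).
\]
By Propositions~\ref{prp:homeo} and~\ref{prp:good}, Proposition~\ref{prp:criterion} applies to $Z$. This proves the following.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property. For all $n\geq5$ and $d\geq2$, every smooth hypersurface of degree $d$ in $\CP^{n-1}$ is homeomorphic to a simplicial complex with at most
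\[
\exp\Bigl(C\sqrt{n\,\log d\,\log(nd)}\Bigr)
\]
vertices.
\end{thm}

\begin{rmk}
The bound is subexponential in $n$ as long as $\log d=o(\sqrt n)$. The primitive middle cohomology of the hypersurface has rank
\[
\frac{(d-1)^n+(-1)^n(d-1)}{d},
\]
so for $d\geq3$ no such bound can hold for the number of simplices.
\end{rmk}

\section{The Grassmannian of planes}\label{sec:grass}

We specialize to $d=2$, so that $q=80$. The Grassmannian is the quotient of the quadric by conjugation, and we verify that the partition of Section~\ref{sec:pieces} remains good in the quotient.

\subsection{Conjugation}\label{ss:conj}

Write $z=x+iy$ with $x,y\in\R^n$. The equation $\sum_e z_e^2=0$ says that $x$ and $y$ are orthogonal and of equal length. Sending $[z]$ to the plane with basis $(x,y)$ identifies $X$ with the Grassmannian of oriented planes. Conjugation, which we denote by $\kappa$, reverses the orientation. By Proposition~\ref{prp:homeo}, there is a semialgebraic homeomorphism
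\[
\Gr_2(\R^n)\cong Z/\kappa.
\]

Conjugation preserves the moduli and changes the sign of the angles. It permutes the windows and the cells, and it preserves the anchor and the set $\{b,b'\}$. Therefore it permutes the pieces $Z_u$ and preserves their ranks.

\begin{prp}\label{prp:conj}
Let $v$ be a label. No piece meets both $\cl Z_v$ and $\kappa(\cl Z_v)$. In particular, these two sets are disjoint.
\end{prp}

\begin{proof}
Let $x\in Z_u\cap\cl Z_v$. The witnesses of $v$ are dominant at $x$ and satisfy~\eqref{e:witness} there. So two of them have values of $t$ at distance at least $\frac13$ in $\R/\Z$, where $t$ is computed at $x$ with the anchor of $u$. For each of the two, take the leader of $u$ for its group and for a window which contains its value of $t$. We obtain leaders $\ell$ and $\ell'$ of $u$ such that $t_\ell$ and $t_{\ell'}$ are at distance at least $\frac13-\frac2{12}=\frac16$.

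Both indices belong to $H(v)$ and are dominant at $x$. By (e), they belong to $S(v)$, as well as to $S(u)$. By (b), the function $\delta:=\theta_\ell-\theta_{\ell'}$ varies by at most $2/q$ on $Z_u$, and by at most $2/q$ on $\cl Z_v$.

Suppose there is a point $x'\in Z_u\cap\kappa(\cl Z_v)$. Then both $\delta(x')$ and $\delta(\kappa x')=-\delta(x')$ are within $2/q$ of $\delta(x)$. Hence $2\delta(x)=t_\ell-t_{\ell'}$ is within $4/q=\frac1{20}$ of $0$. This is a contradiction.
\end{proof}

\subsection{The quotient}\label{ss:quotient}

Let $p:Z\to Z/\kappa$ be the projection. The distinct sets $p(Z_u)$ partition $Z/\kappa$. Order them so that smaller ranks come first. By Proposition~\ref{prp:rank}, this is an ordered partition.

We claim that each nonempty set which~\eqref{e:Y} attaches to a nonempty family of these pieces has the form $p(Y_\sigma)$, with $\sigma\subseteq\Lambda$. This is clear for a single piece. For the inductive step, note that
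\[
p(Z_u)\cap\cl p(Y_{\sigma'})=p\bigl(Z_u\cap\cl Y_{\sigma'}\bigr)\cup p\bigl(\kappa(Z_u)\cap\cl Y_{\sigma'}\bigr).
\]
By Proposition~\ref{prp:conj}, at most one of the two terms on the right is nonempty. By Proposition~\ref{prp:rank}, the piece $Z_u$ or $\kappa(Z_u)$ which appears in that term precedes the labels in $\sigma'$. The term is thus $p(Y_\sigma)$, where $\sigma$ is obtained by adjoining one label to $\sigma'$.

By Proposition~\ref{prp:conj} again, $p$ is injective on $\cl Y_\sigma$. So $p(Y_\sigma)$ is a half-open ball, by Proposition~\ref{prp:good}, and the partition of $Z/\kappa$ is good. It has $\abs{\Lambda}/2$ pieces. Proposition~\ref{prp:criterion} and the count in Section~\ref{ss:count} now give the result for the Grassmannian.

\begin{thm}\label{thm:grass}
There is an absolute constant $C$ such that, for all $n\geq5$, the Grassmannian $\Gr_2(\R^n)$ and the Grassmannian of oriented planes in $\R^n$ are each homeomorphic to a simplicial complex with at most
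\[
\exp\bigl(C\sqrt{n\log n}\bigr)
\]
vertices.
\end{thm}

\begin{rmk}
The proof of Proposition~\ref{prp:criterion} yields a homeomorphism. We do not claim that the complexes in Theorems~\ref{thm:main} and~\ref{thm:grass} are combinatorial manifolds.
\end{rmk}

\begin{rmk}\label{rmk:open}
We have not shown that the exponent $\frac12$ in these theorems is optimal. Nor does our argument reach $\Gr_k(\R^n)$ for $3\leq k\leq n-3$, the complex Grassmannians of planes, or the quaternionic projective spaces. John's theorem has analogs in higher rank, and Proposition~\ref{prp:criterion} is general. What is missing is a substitute for Section~\ref{ss:convex}, where we used that a change of anchor is affine in the angles. This holds because the circle group is abelian.
\end{rmk}

\end{document}
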